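\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\re}{\mathbb R}
\newcommand{\oM}{{\overline M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dir}{\lambda^{\rm Dir}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teor}{Theorem}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Remark}

\begin{document}

\title{A sharp Dirichlet bound, and equality in Reilly's type inequality,\\ for shrinkers and minimal hypersurfaces of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a hypersurface which is either a shrinker $\vec H=Cx^\perp$ in $\re^{n+1}$ or minimal in $S^{n+1}$, and let $\Lambda=-C$ or $\Lambda=n$ respectively. For $M$ closed and embedded, it is conjectured that the first eigenvalue $\lambda_1$ of the Laplacian associated to the density is $\Lambda$.

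We prove, with no symmetry or embeddedness assumption, that every domain of $M$ which avoids another closed hypersurface of the same kind has first Dirichlet eigenvalue at least $\Lambda$. This bound is sharp.

We apply it to closed embedded shrinkers invariant under $SO(p)\times SO(q)$, and to closed embedded minimal hypersurfaces of spheres invariant under $SO(p)\times SO(q)\times SO(r)$, in all dimensions. We obtain $\lambda_2=\Lambda$ always. We obtain $\lambda_1=\Lambda$ unless the profile curve is a loop, all the factors are nontrivial, and no exchange of two factors preserves $M$. The general conjecture is not settled here.
\end{abstract}

\section{Introduction}

Batista, Cavalcante and Pyo \cite{BCP} extended Reilly's upper bound for the first eigenvalue to closed $n$-dimensional submanifolds $M$ of a Euclidean space with density $e^\psi$:
\begin{equation}\label{reilly}
\lambda_1\le \frac{\int_M|\vec H_\psi+\overline\nabla\psi|^2\,\mu_\psi}{n\,V_\psi(M)} .
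\end{equation}
Domingo-Juan, Miquel and Zhu \cite{DMZ} showed that equality forces the density to be Gaussian along $M$ and $M$ to be a shrinker, $\vec H=Cx^\perp$ with $C<0$. In that case the right-hand side is $-C$. They conjectured the converse, $\lambda_1=-C$. They proved it for embedded shrinkers of revolution in $\re^3$ which have a reflection symmetry and meet the shrinking sphere in two components. For embedded hypersurfaces, their conjecture is the Gaussian counterpart of Yau's conjecture \cite{Yau} that $\lambda_1=n$ on closed embedded minimal hypersurfaces of $S^{n+1}$.

In both problems the general lower bound is half of the conjectured value \cite{CW,DX,BT}. In the sphere there are improvements depending on the second fundamental form; see \cite{Zh} and its references. Yau's conjecture is known for isoparametric hypersurfaces (Tang and Yan \cite{TY}), for constant scalar curvature (Chen \cite{Ch}), and for various symmetric surfaces in $S^3$, beginning with the work of Choe and Soret \cite{CS}. Perdomo \cite{Pe} has checked it numerically for the Carlotto--Schulz hypertori of $S^{2m}$, $2\le m\le 260$. A general proof was proposed in \cite{Ze}; later papers still treat the conjecture as open, and we do not use that work.

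On the Gaussian side, Matinpour \cite{Ma} treats shrinkers in $\re^3$ with certain discrete symmetries. Duan \cite{Du} ($n=2$) and Perdomo and Wei \cite{PW} (all $n$) have recently proved the uniqueness of Angenent's torus \cite{An} among embedded shrinking tori of revolution. In particular, the two extra hypotheses of \cite{DMZ} are now known to be automatic.

This paper contains: i) the conjectured inequality, on an arbitrary hypersurface, for all the functions supported away from a second one (Theorem \ref{TA}); ii) the equality in \eqref{reilly} for a class of doubly rotational shrinkers which includes those of revolution (Theorem \ref{TB}); and iii) Yau's conjecture for the corresponding class in the sphere (Theorem \ref{TC}).

We first fix the notation. Throughout, $n\ge2$ and $(\oM,\psi,\Lambda)$ is one of
\[
\big(\re^{n+1},\ \tfrac C2|x|^2,\ -C\big)\quad (C<0),\qquad\qquad \big(S^{n+1},\ 0,\ n\big).
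\]
On a hypersurface $M$ of $\oM$ we write $\mu_\psi=e^\psi\mu_g$ for the weighted volume element, $V_\psi$ for the weighted volume, and $\Delta_\psi=\Delta+\ip{\nabla\psi}{\nabla\,\cdot\,}$. We call $M$ \emph{$\psi$-minimal} if $\vec H_\psi=\vec H-(\overline\nabla\psi)^\perp$ vanishes, that is, if $M$ is a shrinker in the first case and minimal in the second. Then the coordinate functions satisfy $\Delta_\psi x=-\Lambda x$.

For $M$ closed and connected, $0<\lambda_1\le\lambda_2\le\cdots$ are the nonzero eigenvalues of $-\Delta_\psi$, repeated according to multiplicity. For an open set $D\subset M$ we put
\[
\Dir(D)=\inf\Big\{\textstyle\int_D|\nabla u|^2\mu_\psi\big/\int_Du^2\mu_\psi\ ;\ 0\ne u\in C^\infty_c(D)\Big\}.
\]

\begin{defi}
A nonempty closed set $K\subset\oM$ is a \emph{barrier} if the following holds. Whenever $y\in K$ lies on the boundary of an open ball disjoint from $K$, there is a smooth $\psi$-minimal hypersurface $S$, without boundary but possibly incomplete, with $y\in S\subset K$.
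\end{defi}

Every properly immersed $\psi$-minimal hypersurface without boundary is a barrier. The definition also allows triple junctions and the singularities of area minimizers, and we shall need both.

\begin{teor}\label{TA}
Let $M$ be an immersed $\psi$-minimal hypersurface of $\oM$, not necessarily complete, and let $K$ be a barrier. Then every nonempty open set $D\subset M$ disjoint from $K$ satisfies
\[
\Dir(D)\ge\Lambda .
\]
\end{teor}

The constant is optimal. If $M$ is closed and $K$ is a linear hyperplane or an equator, the components of $M\setminus K$ give equality. Theorem \ref{TA} is a sharp quantitative form of the Frankel property, which only says that a closed $M$ must meet a closed $\psi$-minimal $K$ (see \cite{NZ} for that property and its known proofs). It also shows that, if an eigenfunction violated either conjecture, each of its nodal domains would meet \emph{every} closed $\psi$-minimal hypersurface.

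In the next two theorems the group acts on $M$ with cohomogeneity one. The quotient of $M$, called the \emph{profile curve}, is then either an arc or a loop.

\begin{teor}\label{TB}
Let $M$ be a closed connected embedded shrinker in $\re^{n+1}=\re^p\times\re^q$, $p,q\ge1$, invariant under $SO(p)\times SO(q)$. Then $\lambda_2=-C$. Moreover $\lambda_1=-C$, and so equality holds in \eqref{reilly}, in each of the following cases:
\begin{description}
\item[i)] the profile curve is an arc;
\item[ii)] one of the factors has dimension $1$;
\item[iii)] two factors have the same dimension, and exchanging them preserves $M$.
\end{description}
\end{teor}

\begin{teor}\label{TC}
Let $M$ be a closed connected embedded minimal hypersurface of $S^{n+1}\subset\re^p\times\re^q\times\re^r$, $p,q,r\ge1$, invariant under $SO(p)\times SO(q)\times SO(r)$. Then $\lambda_2=n$. Moreover $\lambda_1=n$ in each of the cases i), ii), iii) of Theorem \ref{TB}.
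\end{teor}

Case ii) of Theorem \ref{TB} consists of the shrinkers of revolution. It contains Theorem 3 of \cite{DMZ}, in every dimension and without its hypotheses. This case could also be reached by combining the method of \cite{DMZ} with \cite{PW}, but our proof needs no classification, no analysis of the profile equation and no numerical computation. Case iii) includes McGrath's shrinkers $S^1\times S^m\times S^m$ \cite{Mc}.

Case ii) of Theorem \ref{TC} gives Yau's conjecture for \emph{all} closed embedded minimal hypersurfaces of $S^{p+q}$ invariant under $SO(p)\times SO(q)$. Among them are the hypertori of Carlotto and Schulz \cite{CaS}, in all dimensions, and the products of three spheres of Firester and Tsiamis \cite{FT}.

\begin{nota}
The statement one would like to have is $\lambda_1=\Lambda$ for every closed embedded $\psi$-minimal hypersurface. We do not prove it. Even under the symmetries above, one case is left: a loop for which ii) and iii) both fail. There we show only that at most one eigenvalue lies in $(0,\Lambda)$.

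The conjecture of \cite{DMZ} is stated in arbitrary codimension, and in that generality standard examples contradict it. The map
\[
F=10^{-1/2}\big(e^{i(2u+v)},e^{i(2u-v)},e^{i(u+2v)},e^{i(u-2v)}\big)
\]
embeds $\re^2/(2\pi\mathbb Z)^2$ isometrically in a sphere of $\re^8$, with $\Delta F=-5F$. So it is a shrinker with $-C=5$, whereas $\lambda_1=1$.
\end{nota}

The proof of Theorem \ref{TA} compares an eigenfunction with the reciprocal of the conformal factor of the Kulkarni--Pinkall metric \cite{KP} of $\oM\setminus K$. It is a maximum principle in several points, in the spirit of the two-point arguments of Andrews \cite{And} and Brendle \cite{Br}. For Theorems \ref{TB} and \ref{TC} we build barriers from a nodal domain and the solutions of the Plateau problem on the two sides of $M$. The use of the Plateau problem in a side of $M$ goes back to Ros \cite{Ro}. The reduction by reflections is taken from \cite{CS}, and the use of Sturm's theorem on the profile curve from \cite{DMZ}.

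\section{Preliminaries}\label{pre}

After a homothety we may assume $C=-1$. In both ambient spaces, the second variation of $V_\psi$ at a $\psi$-minimal hypersurface, for a compactly supported normal speed $\varphi$, is
\begin{equation}\label{secvar}
\int_M\big(|\nabla\varphi|^2-(|A|^2+\Lambda)\varphi^2\big)\,\mu_\psi .
\end{equation}

\paragraph{The light cone.}
We define a Lorentzian vector space $\mathbb L$ of dimension $n+3$, a vector $\omega\in\mathbb L$, a map $X:\oM\to\mathbb L$ and a skew-adjoint endomorphism $B$ of $\mathbb L$.
\begin{itemize}
\item For $\oM=\re^{n+1}$, let $\mathbb L$ be the orthogonal sum of $\re^{n+1}$ and the plane spanned by two null vectors $o,\omega$ with $\ip o\omega=-1$. Put $X(x)=o+x+\frac12|x|^2\omega$, and $Bo=-o$, $B\omega=\omega$, $B|_{\re^{n+1}}=0$.
\item For $\oM=S^{n+1}$, let $\mathbb L$ be the orthogonal sum of $\re^{n+2}$ and $\re\omega$, with $\ip\omega\omega=-1$. Put $X(x)=x+\omega$ and $B=0$.
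\end{itemize}
In both cases
\[
\ip{X(x)}{X(y)}=-\tfrac12|x-y|^2,\qquad \ip{X}{\omega}=-1,
\]
and $dX$ is an isometry from $T_x\oM$ onto $\{X(x),\omega\}^\perp$. On any $\psi$-minimal hypersurface we have $\Delta_\psi x=-\Lambda x$, and in the Euclidean case also $\Delta_\psi(\frac12|x|^2)=n-|x|^2$. Hence
\begin{equation}\label{LX}
\Delta_\psi X=n\omega-\Lambda X-BX .
\end{equation}
If $\ip ss=1$, the set $\{\ip sX>0\}$ is an open ball, an open half-space or the exterior of a ball, and the gradient of $\ip sX$ has length $1$ on its boundary. For a timelike or null vector $Z$ we write $|Z|=\sqrt{-\ip ZZ}$.

\paragraph{The orbit space.}
Let $G$ be the group in Theorem \ref{TB} or \ref{TC}, and let $p_i$ be the dimensions of the factors. On a factor with $p_i\ge2$ let $y_i$ be the norm; on a factor with $p_i=1$ let $y_i$ be the coordinate itself. The principal orbits form an open convex region $Q$ of $\re^2$ or $S^2$, defined by $y_i>0$ whenever $p_i\ge2$.

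The hypersurface generated by a curve of $Q$ has weighted volume $\int w\,ds$, where $w$ is a constant multiple of $e^\psi\prod y_i^{p_i-1}$. It is $\psi$-minimal exactly when the curve is a geodesic of the conformal metric $w^2ds^2$ \cite{HL}. From now on, lengths and geodesics in $Q$ refer to this metric, except that the profile curve $\gamma$ of $M$ is parametrized by $s$.

The curve $\gamma$ is either a simple loop in $Q$ or an arc whose two endpoints are singular orbits. The invariant eigenfunctions of $M$ solve
\begin{equation}\label{SL}
(wu')'+\lambda\,w\,u=0\quad\text{on }\gamma\cap Q .
\end{equation}

\paragraph{Three known results.}
The first two apply to $V_\psi$ because it is the area for the metric $e^{2\psi/n}\overline g$.
\begin{description}
\item[(A)] \emph{Maximum principle} (\cite{SW}, \cite[Theorem 4]{Wh}). Let $N$ be a manifold with connected minimal boundary. Let $V$ be a varifold of codimension one in $N$ whose first variation is nonnegative for all compactly supported vector fields pointing weakly into $N$ along $\partial N$. If $\spt V$ meets $\partial N$, it contains $\partial N$.
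\item[(B)] \emph{Regularity} (\cite{Gi}, \cite[\S36--37]{Si}). A locally area-minimizing boundary is smooth near any point at which it is touched by a ball disjoint from it. Indeed, a tangent cone there lies in a half-space, so it is a hyperplane.
\item[(C)] \emph{Sturm's theorem} (\cite[Chapter 8, Theorem 3.1]{CL}). On a loop, the eigenvalues of \eqref{SL} satisfy $0=\nu_0<\nu_1\le\nu_2<\nu_3\le\cdots$, and the eigenfunctions of $\nu_1$ and $\nu_2$ have exactly two zeros.
\end{description}

\section{Proof of Theorem \ref{TA}}

By exhaustion we may assume that $D$ is connected, has smooth (possibly empty) boundary, and has compact closure disjoint from $K$. Let $f>0$ be its first Dirichlet eigenfunction, $\Delta_\psi f=-\lambda f$. We must show that $\lambda\ge\Lambda$.

Put $\widehat K=X(K)$ in the spherical case and $\widehat K=X(K)\cup\{\omega\}$ in the Euclidean case. The rays through $\widehat K$ form a compact set of future null rays. Therefore the convex cone $\mathcal C$ of finite nonnegative combinations of elements of $\widehat K$ has a compact base. It contains timelike vectors, because a barrier has more than one point. Moreover $\ip{X(x)}Z<0$ for $x\in\overline D$ and $Z\in\mathcal C\setminus\{0\}$.

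\medskip
\noindent{\bf Step 1.} \emph{The extremal configuration.}
The continuous function $-f(x)\,|Z|/\ip{X(x)}Z$ attains a positive maximum on $\overline D\times(\mathcal C\setminus\{0\})$, at a pair $(x_0,Z)$ with $x_0\in D$ and $Z$ timelike. Multiplying $f$ by a constant, we have
\begin{equation}\label{touch}
f(x)\le-\frac{\ip{X(x)}{Z'}}{|Z'|}\qquad\text{for all $x\in D$ and all timelike $Z'\in\mathcal C$},
\end{equation}
with equality at $(x_0,Z)$. Write $X_0=X(x_0)$ and $\rho=f(x_0)$, and scale $Z$ so that $|Z|=\rho$. Then $\ip{X_0}Z=\ip ZZ=-\rho^2$. Thus the vector $s=(X_0-Z)/\rho$ satisfies
\[
\ip ss=1,\qquad \ip sZ=0,\qquad \ip s{X_0}=\rho .
\]
Take $x=x_0$ and $Z'=Z+tY$ in \eqref{touch}, with $Y\in\widehat K$ and $t\ge0$. Differentiating at $t=0$ gives $\ip sY\le0$. So the function $\beta=\ip sX$ is nonpositive on $K$.

Write $Z=\sum c_iY_i$ with $c_i>0$ and $Y_i\in\widehat K$. Since $\ip sZ=0$, every $Y_i$ is orthogonal to $s$. Let $I$ be the set of indices with $Y_i=X(y_i)$, $y_i\in K$; for any other index, $Y_i=\omega$ is null. Put $c=\sum_{i\in I}c_i=-\ip Z\omega$. Pairing $\rho s=X_0-Z$ with $\omega$, we get
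\begin{equation}\label{somega}
\rho\,\ip s\omega=c-1 .
\end{equation}
For $i\in I$, the point $y_i$ lies on the boundary of $\{\beta>0\}$, a set disjoint from $K$. Hence there is a smooth $\psi$-minimal hypersurface $S_i$ with $y_i\in S_i\subset K$. The restriction of $\beta$ to $S_i$ has a maximum, equal to $0$, at $y_i$. Therefore $T_{y_i}S_i=\ker d\beta_{y_i}$, and the quadratic form $A_i=-\operatorname{Hess}(\beta|_{S_i})(y_i)$ is nonnegative. By \eqref{LX},
\begin{equation}\label{trA}
\tr A_i=-n\ip s\omega+\ip s{BY_i}.
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{A simultaneous variation of $x_0$, the $y_i$ and the $c_i$.}
The span $V$ of the $Y_i$ is Lorentzian and orthogonal to $s$, so $N=(V\oplus\re s)^\perp$ is positive definite. Given $v\in T_{x_0}M$, decompose
\[
dX(v)=\eta+\alpha s+\zeta,\qquad \eta\in N,\quad \zeta\in V .
\]
Both $dX(v)$ and $\eta$ are orthogonal to the null vector $X_0=Z+\rho s$. Hence so is $\alpha s+\zeta$, which therefore has nonnegative square. This shows that $|\eta|\le|v|$.

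For $i\in I$, the vector $\eta+\ip\eta\omega Y_i$ is orthogonal to $Y_i$, $\omega$ and $s$. So it equals $dX(v_i)$ for a vector $v_i\in T_{y_i}S_i$, with $|v_i|=|\eta|$. The maps $v\mapsto v_i$ are thus linear and do not increase lengths.

Let $x(t)$ and $y_i(t)$ be the geodesics of $M$ and $S_i$ with initial velocities $v$ and $v_i$. Put $Y_i(t)=X(y_i(t))$ for $i\in I$, and $Y_i(t)=\omega$ otherwise. Choose real numbers $d_i$ such that
\[
\sum_i d_iY_i=\zeta-\ip\eta\omega\sum_{i\in I}c_iY_i .
\]
For small $|t|$, the vector $Z(t)=\sum(c_i+td_i)Y_i(t)$ is timelike and belongs to $\mathcal C$. Its derivative at $0$ is $\zeta+c\eta$. Consequently
\[
W(t):=X(x(t))-Z(t)=a(t)\,s+\xi(t),\qquad \xi(t)\perp s,\qquad \xi(t)=t(1-c)\eta+O(t^2),
\]
where
\[
a(t)=\beta(x(t))-\ip s{Z(t)}=\beta(x(t))+\frac{t^2}2\sum_{i\in I}c_iA_i(v_i,v_i)+O(t^3).
\]
Since $\ip s{Z(t)}=O(t^2)$ and $\ip\eta Z=0$, we have $\ip{W(t)}{Z(t)}=O(t^2)$. Since $Z(t)+W(t)$ is null,
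\[
\frac{\ip{X(x(t))}{Z(t)}^2}{|Z(t)|^2}
=\ip{W(t)}{W(t)}+\frac{\ip{W(t)}{Z(t)}^2}{|Z(t)|^2}
=a(t)^2+t^2(1-c)^2|\eta|^2+O(t^3).
\]
We take square roots, using $a(0)=\rho$, and apply \eqref{touch}:
\begin{equation}\label{taylor}
(f-\beta)(x(t))\le\frac{t^2}2\Big(\sum_{i\in I}c_iA_i(v_i,v_i)+\frac{(1-c)^2}{\rho}|v|^2\Big)+O(t^3).
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{The trace.}
The function $f-\beta$ vanishes at $x_0$, and by \eqref{taylor} so does its gradient along $M$. Sum \eqref{taylor} over an orthonormal basis of $T_{x_0}M$. As $A_i\ge0$ and $v\mapsto v_i$ does not increase lengths, we obtain
\[
\Delta_\psi(f-\beta)(x_0)\le\sum_{i\in I}c_i\tr A_i+\frac{n(1-c)^2}\rho .
\]
By \eqref{LX}, the left-hand side is $(\Lambda-\lambda)\rho-n\ip s\omega+\ip s{BX_0}$. By \eqref{trA},
\[
\sum_{i\in I}c_i\tr A_i=-nc\ip s\omega+\ip s{BZ};
\]
here an index outside $I$ contributes nothing to $\ip s{BZ}$, because in that case $\ip s{B\omega}=\ip s\omega=0$. Finally $\ip s{BX_0}-\ip s{BZ}=\rho\ip s{Bs}=0$. Therefore, by \eqref{somega},
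\[
(\Lambda-\lambda)\rho\le n(1-c)\ip s\omega+\frac{n(1-c)^2}\rho=0 .
\]
This proves Theorem \ref{TA}. \qed

\section{Proof of Theorems \ref{TB} and \ref{TC}}

We treat both theorems together. The eigenvalue $\Lambda$ has multiplicity at least $n+1$, so there is nothing to prove if $\lambda_1=\Lambda$. We assume that $\lambda_1<\Lambda$. We shall show that $\lambda_2=\Lambda$ and that none of i), ii), iii) holds.

\begin{lema}\label{inv}
Every eigenfunction $f$ with eigenvalue $\lambda<\Lambda$ is $G$-invariant.
\end{lema}

\begin{proof}
Let $e$ be a unit vector in a factor with $p_i\ge2$, and let $\tau$ be the reflection in $e^\perp$. It maps each orbit to itself, so it preserves $M$. The function $f-f\circ\tau$ vanishes on the barrier $e^\perp\cap\oM$. If it were not identically zero, any of its nodal domains would avoid this barrier and have $\Dir\le\lambda<\Lambda$, against Theorem \ref{TA}. So $f$ is invariant under these reflections, which generate $O(p_i)$.
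\end{proof}

A \emph{splitting} of $M$ is a decomposition $M=D\cup\Gamma\cup D'$ in which $D$ and $D'$ are the components of $M\setminus\Gamma$. Here $\Gamma$ is one principal orbit if $\gamma$ is an arc, and two principal orbits if $\gamma$ is a loop. We also regard $\Gamma$ as a set of one or two points of $\gamma$. A splitting is \emph{low} if $\Dir(D)<\Lambda$ and $\Dir(D')<\Lambda$.

A first eigenfunction is invariant by Lemma \ref{inv}. It has two nodal domains by Courant's theorem, and its zeros in $Q$ are simple by \eqref{SL}. Hence \emph{its zeros determine a low splitting}.

Let $\Omega_+$ and $\Omega_-$ be the components of $\oM\setminus M$, and let $\Omega$ be either of them, with $M$ oriented as its boundary. Given a splitting and a set $E\subset\Omega$ of locally finite perimeter, consider the current $T=[D]-\partial[E]$. It is supported in $\overline\Omega$ and has boundary $\Gamma$. Its weighted mass is
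\[
\mathcal F_D(E)=P_\psi(E;\Omega)+\int_M|\chi_E-\chi_D|\,\mu_\psi ,
\]
where $P_\psi$ is the weighted perimeter and $\chi_E$ denotes the trace on $M$.

By compactness and lower semicontinuity, $\mathcal F_D$ has minimizers. Since
\[
\mathcal F_D(E\cap E')+\mathcal F_D(E\cup E')\le\mathcal F_D(E)+\mathcal F_D(E'),
\]
the minimizer of least weighted volume is contained in all the others, up to null sets. We call it the \emph{smallest minimizer}. Being unique, it is $G$-invariant. Truncating an integer-valued function to the values $0$ and $1$ does not increase $\mathcal F_D$, so the current of any minimizer is mass-minimizing in its homology class in $\overline\Omega$. Note also that
\begin{equation}\label{sym}
\mathcal F_{D'}(\Omega\setminus E)=\mathcal F_D(E),\qquad
|\mathcal F_{D_1}(E)-\mathcal F_{D_2}(E)|\le V_\psi(D_1\triangle D_2).
\end{equation}

\begin{lema}\label{plateau}
Suppose that the splitting is low. Let $E$ be an invariant minimizer and let $T$ be its current. Then $M\cap\spt T=\Gamma$. Near each point $y$ of $\Gamma$, the current $T$ is generated by a single geodesic arc of $Q$ which leaves $\gamma$ transversally at $y$, and $E$ is generated by the sector between this arc and $D$.
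\end{lema}

\begin{proof}
Choose $\varphi\ge0$ with compact support in $D$ and Rayleigh quotient less than $\Lambda$. By \eqref{secvar}, pushing $D$ slightly into $\Omega$ with speed $\varphi$ decreases $V_\psi$. The same is true of $D'$. With \eqref{sym}, this gives
\begin{equation}\label{small}
\mathcal F_D(E)<\min\{V_\psi(D),V_\psi(D')\}.
\end{equation}

Let $y\in\gamma\cap Q$. Take a small convex geodesic disc about $y$, and let $U$ be the closed half-disc on the side of $\Omega$. It is convex, because its diameter is a piece of the geodesic $\gamma$. Over $U$, the current $T$ is generated by a length-minimizing integral $1$-chain. For almost every radius, this chain is a finite sum, without cancellation, of simple arcs \cite[4.2.25]{Fe}. Each arc is minimizing in $U$, so it is a geodesic segment. Their endpoints lie on the semicircle, except that exactly one segment ends at $y$ if $y\in\Gamma$. A segment that passes through an interior point of the diameter is tangent to it, and so runs along it.

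Suppose that $\spt T$ meets $D$. By (A), applied to $N=\Omega\cup D$, it contains $D$. By the description just given, $T$ then has multiplicity at least one almost everywhere on $D$, which contradicts \eqref{small}. In the same way, $\spt T$ does not meet $D'$. In particular, the trace of $E$ is $\chi_D$.

It follows that, for $y\in\Gamma$, no segment runs along the diameter. So the segment ending at $y$ is transversal to $\gamma$, and the others do not contain $y$.
\end{proof}

For a low splitting, choose invariant minimizers $E_\pm\subset\Omega_\pm$, with currents $T_\pm$. For $y\in\Gamma$, let $\theta_\pm(y)\in(0,\pi)$ be the angles of the two sectors given by Lemma \ref{plateau}, and put
\[
\eps(y)=\theta_+(y)+\theta_-(y)-\pi .
\]
Replacing $D$ by $D'$ and $E_\pm$ by $\Omega_\pm\setminus E_\pm$ changes the sign of $\eps$.

\begin{lema}\label{angles}
For every low splitting and every such choice of $E_\pm$, the function $\eps$ takes on $\Gamma$ both a strictly positive and a strictly negative value.
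\end{lema}

\begin{proof}
Otherwise, after exchanging $D$ and $D'$ if necessary, $\eps\le0$ on $\Gamma$. The closed set
\[
K=\overline{D'}\cup\spt T_+\cup\spt T_-
\]
is disjoint from $D$ by Lemma \ref{plateau}. We check that it is a barrier.

At a point of $D'$ the condition is clear. At a point of $\spt T_\pm\cap\Omega_\pm$ it follows from (B). Consider an orbit $y$ of $\Gamma$. If $\eps(y)=0$, the two arcs at $y$ form one geodesic, so $\spt T_+\cup\spt T_-$ is a smooth $\psi$-minimal hypersurface near this orbit. If $\eps(y)<0$, then near this orbit $K$ consists of three sheets meeting at the angles
\[
\theta_++\theta_-,\qquad \pi-\theta_+,\qquad \pi-\theta_- .
\]
All three are less than $\pi$, so no ball disjoint from $K$ touches the orbit.

Theorem \ref{TA} now gives $\Dir(D)\ge\Lambda$, and the splitting is not low.
\end{proof}

If $\gamma$ is an arc, then $\Gamma$ is a single orbit, and Lemma \ref{angles} shows that there is no low splitting. This excludes case i).

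From now on $\gamma$ is an oriented loop, with parameter $s\in\re/L\mathbb Z$. For $a<b<a+L$, the splitting $(a,b)$ is the one in which $D$ is generated by the interval $(a,b)$. If it is low, Lemma \ref{angles} says that $\eps(a)\eps(b)<0$.

\begin{lema}\label{sign}
For a low splitting $(a,b)$, the sign $\sigma$ of $\eps(b)$ does not depend on the choice of the invariant minimizers. It is a locally constant function on the set of low splittings. It is unchanged when $D$ and $D'$ are exchanged, and it changes when the orientation of $\gamma$ is reversed.
\end{lema}

\begin{proof}
Let $\eps_0$ correspond to the two smallest minimizers. Their sectors are contained in those of any other choice, so $\eps\ge\eps_0$ at both points of $\Gamma$. At one of the two points $\eps_0>0$. There $\eps>0$ for every choice, and hence $\eps<0$ at the other point. This proves the first assertion. The last sentence of the lemma follows from $\eps(a)\eps(b)<0$.

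Now let $(a_j,b_j)\to(a,b)$, all these splittings being low, and let $E_j$ be invariant minimizers for $(a_j,b_j)$ in one side $\Omega$. By \eqref{sym}, they form a minimizing sequence for $\mathcal F_D$. A subsequence therefore converges to an invariant minimizer $E$, and the masses converge too. Hence the mass measures of the currents $T_j$ converge to that of $T$.

As in the proof of Lemma \ref{plateau}, the arc of $T_j$ at $b_j$ is a geodesic segment which reaches the boundary of a fixed disc about $b$. A subsequence of these segments converges smoothly to a segment starting at $b$. The limit lies in $\spt T$, so it is the arc of $T$ at $b$. Doing this in both sides, we get $\eps_j(b_j)\to\eps(b)\ne0$ along a subsequence. Since the sequence was arbitrary, $\sigma$ is locally constant.
\end{proof}

By Lemma \ref{inv}, $\lambda_1$ is the eigenvalue $\nu_1$ of (C).

\begin{lema}\label{gap}
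If $\nu_1<\Lambda$, then $\nu_2>\Lambda$.
\end{lema}

\begin{proof}
Suppose that $\nu_2\le\Lambda$. We shall join a splitting to its complement by a path of low splittings, and show that the least mass is strictly monotone along this path.

\smallskip
{\bf Step 1.} \emph{The path.}
Let $\delta(a,b)$ be the first Dirichlet eigenvalue of \eqref{SL} on $(a,b)$. It is smooth and tends to infinity as $b-a\to0$. By Hadamard's formula, $\partial_a\delta>0>\partial_b\delta$. So there is a unique $b(a)\in(a,a+L)$ with
\[
\delta(a,b(a))=\delta(b(a),a+L)=:m(a),
\]
and $b$ is smooth, with $b'>0$ and $b(b(a))=a+L$.

The span of the eigenfunctions of $\nu_0,\nu_1,\nu_2$ contains a nonzero function vanishing at $a$ and at $b(a)$. Its Rayleigh quotient is at least $m(a)$ and at most $\nu_2$. Hence $m(a)\le\nu_2$, and equality implies that $a$ is a zero of an eigenfunction of $\nu_2$.

If $\nu_2<\Lambda$, choose any $a_0$. If $\nu_2=\Lambda$, this eigenvalue is simple by (C); choose for $a_0$ one of the two zeros of its eigenfunction, so that $b(a_0)$ is the other. In both cases, with $a_1=b(a_0)$, the splitting $(a,b(a))$ is low for every $a\in(a_0,a_1)$. By Lemma \ref{sign}, all these splittings have the same sign $\sigma$.

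\smallskip
{\bf Step 2.} \emph{The least mass.}
Let $\ell(a)$ be the sum, over the two sides $\Omega_\pm$, of the minimum of $\mathcal F_D$ for the splitting $(a,b(a))$. By \eqref{sym}, $\ell$ is continuous and
\begin{equation}\label{period}
\ell(a_0)=\ell(a_1),
\end{equation}
since these two splittings differ only by the exchange of $D$ and $D'$.

Fix $a\in(a_0,a_1)$, write $b=b(a)$, and take invariant minimizers $E_\pm$. Deform them by a smooth family of equivariant diffeomorphisms, supported near $\Gamma$ and preserving $M$, which carry $(a,b)$ to $(t,b(t))$. The total mass of the deformed currents is a smooth function $\widetilde\ell(t)\ge\ell(t)$, with equality at $t=a$. By Lemma \ref{plateau} and the first variation of length,
\[
\widetilde\ell\,'(a)=w(b)\,b'(a)\big(\cos\theta_+(b)+\cos\theta_-(b)\big)-w(a)\big(\cos\theta_+(a)+\cos\theta_-(a)\big).
\]
Now
\[
\cos\theta_++\cos\theta_-=2\cos\tfrac{\theta_++\theta_-}2\,\cos\tfrac{\theta_+-\theta_-}2
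\]
has the sign of $-\eps$. Since $\eps(b)$ has sign $\sigma$ and $\eps(a)$ has sign $-\sigma$, the derivative $\widetilde\ell\,'(a)$ is nonzero and has sign $-\sigma$.

Suppose that $\sigma=-1$. Then every $a\in(a_0,a_1)$ satisfies $\ell(t)<\ell(a)$ for $t$ slightly less than $a$. So the minimum of $\ell$ on any compact subinterval of $(a_0,a_1)$ is attained only at its left endpoint, and $\ell$ is strictly increasing. If $\sigma=1$, the same argument shows that $\ell$ is strictly decreasing. Either conclusion contradicts \eqref{period}.
\end{proof}

We can now finish. By Lemmas \ref{inv} and \ref{gap}, $\lambda_1$ is the only eigenvalue of $M$ in $(0,\Lambda)$, and it is simple. Hence $\lambda_2=\Lambda$.

In case ii), consider the coordinate of a factor of dimension $1$. It is $G$-invariant. It does not vanish identically on $M$, for otherwise $M$ would be an equator, whose profile curve is an arc. So it is an invariant eigenfunction with eigenvalue $\Lambda$. This is impossible, because $\nu_1<\Lambda<\nu_2$.

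In case iii), let $\tau$ be the exchange of the two factors. It induces an orientation-reversing isometry of $Q$ which preserves $\gamma$ and the disc bounded by $\gamma$. So it reverses the orientation of $\gamma$. Since $\lambda_1$ is simple, its eigenfunction is even or odd under $\tau$. Thus $\tau$ preserves the low splitting given by its zeros, up to the exchange of $D$ and $D'$. It also maps invariant minimizers to invariant minimizers and preserves their angles. Lemma \ref{sign} then gives $\sigma=-\sigma$, a contradiction.

This completes the proof of Theorems \ref{TB} and \ref{TC}. \qed

\end{document}
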